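\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\td}{\mathbb{TD}}
\newcommand{\cut}{\mathrm{CUT}}
\newcommand{\bs}{\mathcal{S}}
\newcommand{\bc}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}

\title{Computational and Statistical Tradeoffs\\ from One-Way Functions and NP-Hardness}
\author{Claude}
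\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replacing an intractable convex constraint by a relaxation saves time and costs data.
We ask whether every efficient method must pay this cost, and we answer the question for
denoising over the cut polytope in $\R^p$. If one-way functions exist, there are signals
that least squares over this polytope denoises from $p^{3/4+\epsilon}$ samples, while every
polynomial-time estimator needs order $p$ samples, as many as the plain sample mean.
The signals can be sampled efficiently, and in this form the gap is \emph{equivalent} to the
existence of one-way functions. For estimators based on relaxation we obtain the largest
possible gap, $p^{1/2+\epsilon}$ against $p$, assuming only that $\NP\not\subseteq\BPP$.
The same results hold for the polytope of sparse PCA, where the second becomes a gap of
$k^{1+\epsilon}$ against $k^2$. The hard signals are mixtures of vertices. The proofs show
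that projection onto the cut polytope exploits structure described by an arbitrary small
circuit, without being told the circuit.
\end{abstract}

\textbf{Keywords}: time-data tradeoffs; convex relaxation; cut polytope; one-way functions;
zero knowledge

\section*{Introduction}

A statistician with abundant data can afford a crude algorithm. When data are scarce, the
procedures known to succeed are often too slow to run. To call this a tradeoff one needs two
results: a slow procedure that succeeds with few samples, and a proof that no fast procedure
does. The second result has to rest on a hardness assumption. For the standard models of
high-dimensional statistics, the assumption is usually that one particular problem, such as
planted clique, is hard on average. The generic assumptions of complexity theory are much
safer, but the tradeoffs derived from them have mostly concerned models built for the purpose.

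Chandrasekaran and Jordan \cite{CJ} proposed a setting in which the question is concrete.
An unknown $X\in\R^p$ is observed through independent samples
\begin{equation}
Y_i=X+G_i,\qquad G_i\sim\mathcal N(0,I_p),\qquad i=1,\dots,n, \label{eq:model}
\end{equation}
and is estimated by projecting the sample mean $\bar Y$ onto a convex set containing the
signals. The convex hull of the signals gives the best risk bound, and larger sets can be
cheaper to compute. Their first example is the cut polytope
\begin{equation*}
\cut_m=\conv\{zz^\top : z\in\{\pm1\}^m\}\subset\R^{m\times m},\qquad p=m^2,
\end{equation*}
whose points are the second-moment matrices of random sign vectors. Their tradeoffs are
comparisons between upper bounds, and they explicitly set aside lower bounds that involve time
and data together. They close by suggesting that many intractable sets may have tractable
relaxations that are almost as good statistically.

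In this paper we prove joint lower bounds for the cut polytope from generic assumptions.
Our benchmark is least squares, that is, projection onto $\cut_m$, and we ask an efficient
estimator to do well wherever least squares does. There are three results.
\begin{enumerate}
\item If one-way functions exist, every polynomial-time estimator needs $\Omega(p)$ samples on
the signals for which least squares needs $p^{3/4+\epsilon}$. The lower bound holds on average
under an efficiently samplable prior. Conversely, such a prior yields a one-way function.
\item If $\NP\not\subseteq\BPP$, every polynomial-time relaxation, convex or not, needs
$\Omega(p)$ samples on the signals for which least squares needs $p^{1/2+\epsilon}$. Neither
exponent can be improved.
\item Analogous statements hold for the convex hull of the $k$-sparse spikes of sparse PCA,
with $k^2$ in the role of $p$.
\end{enumerate}
The hard signals are convex combinations of vertices. We prove nothing about a single sparse
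spike, and hence nothing about the planted clique conjecture.

It is no surprise that pseudorandom signals are hard to denoise efficiently, or that a search
over seeds denoises them. The difficulty is that least squares is a fixed procedure that knows
nothing about any generator. We show that the table of values of a small circuit can be stored
on a face of $\cut_m$ at which the polytope is very sharp, so that projection removes almost
all the noise. The circuit may take a secret witness. We encode its wires so that any two of
them are independent of the witness, and therefore a matrix of second moments does not reveal it.
When the witness is the key of a pseudorandom function, least squares benefits from the key,
while an efficient estimator faces what looks like $\Omega(p)$ unrelated parameters.

\paragraph{Related work}
Gaps for sparse PCA and submatrix detection have been derived from planted clique
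\cite{BR,MW,BBH}, and gaps for other natural problems from random constraint satisfaction
\cite{DLS} and from lattice problems \cite{BRST}. Those results concern simpler signals than
ours, under assumptions about specific problems. Unconditional lower bounds are known for
particular hierarchies of relaxations \cite{WGL,BHK}. Richard, Obozinski and Vert \cite{ROV}
compare an intractable norm for sparse low-rank matrices with particular tractable norms.
Generic cryptographic assumptions give tradeoffs for specially constructed concept classes
\cite{DGR,Ser,SST}. Blanc, Koch, Strassle and Tan \cite{BKST} obtain tradeoffs from
NP-hardness, for concepts that encode satisfying assignments. In these works the model is built
from the hard problem, whereas here both the polytope and the estimator are fixed in advance.
Zhang, Wainwright and Jordan \cite{ZWJ} use a worst-case assumption for sparse regression with
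a worst-case design and estimators that must output sparse vectors. Our estimators need not
output a point of the polytope.

Our proofs borrow several ideas. Maksimenko \cite{Mak} showed that sets recognized by circuits
arise as projections of faces of the cut polytope; see also \cite{FMPT}. What we add is a
quantitative bound on the tangent cone. The encoding of wires adapts the techniques of
zero-knowledge PCPs \cite{KPT} and private circuits \cite{ISW}. Broadbent and Grilo \cite{BG}
used encodings of this kind to prove that consistency of local quantum marginals is hard.
Committing to a key and proving that a pseudorandom function was evaluated correctly goes back
to Bellare and Goldwasser \cite{BeG}.

\paragraph{Paper outline}
We first state the results. We then explain how circuits and tables are represented in the cut
polytope, and bound the risk of least squares at the resulting signals. The lower bounds follow
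as three applications of this construction. Two proofs are deferred to the Supplementary
Information.

\section*{Formally Stating Time-Data Lower Bounds}

Throughout, $\|\cdot\|$ is the Euclidean (Frobenius) norm and $G$ is a standard Gaussian matrix.
For a closed convex set $\bc$ and $X\in\bc$, let $T_\bc(X)$ and $N_\bc(X)$ be the tangent and
normal cones, and put
\begin{equation}
\delta(\bc,X)=\E\Big[\Big(\sup_{Z\in T_\bc(X),\ \|Z\|\le1}\langle G,Z\rangle\Big)^2\Big]
=\E\big[\dist(G,N_\bc(X))^2\big]. \label{eq:delta}
\end{equation}
This is the Gaussian squared-complexity used in \cite{CJ}, also called the statistical dimension
\cite{ALMT}. It increases with $\bc$. The second equality in \eqref{eq:delta} is in \cite{CJ},
as is the following bound on the risk of the projection $\Pi_\bc$:
\begin{equation}
\E\|\Pi_\bc(\bar Y)-X\|^2\le\delta(\bc,X)/n. \label{eq:risk}
\end{equation}

\begin{definition}
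The signals of complexity at most $n$ are
$\bs_m(n)=\{X\in\cut_m:\delta(\cut_m,X)\le n\}$.
\end{definition}

Least squares has risk at most $1$ on $\bs_m(n)$ from $n$ samples. For the $\ell_1$ ball the same
definition selects the sparse vectors on the boundary, and for the nuclear norm ball it selects
the low-rank matrices. The vertices of $\cut_m$ have complexity $O(\sqrt p)$ \cite{CJ}, so every
signal set $\bs_m(n)$ considered below has convex hull $\cut_m$.

A \emph{polynomial-time estimator} is a randomized algorithm that runs in time polynomial in
$p$ and $n$, and so reads polynomially many digits of the data. Such digits can be simulated with
negligible error in total variation, and we suppress this error. A \emph{one-way function} is a
polynomial-time function that every randomized polynomial-time algorithm inverts with only
negligible probability on a random input.

\begin{theorem}\label{thm:owf}
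Suppose that one-way functions exist. For all $\epsilon,\tau>0$ there are $c>0$ and priors
$\mu_m$ on $\cut_m$, samplable in polynomial time, with the following properties.
\begin{enumerate}
\item[(a)] A draw from $\mu_m$ lies in $\bs_m(p^{3/4+\epsilon})$ with probability
$1-m^{-\omega(1)}$.
\item[(b)] For every polynomial-time estimator, all large $m$ and all $n\le cp$, the average risk
under $\mu_m$ exceeds $\tau$. This remains true after conditioning on the event in (a).
\end{enumerate}
Conversely, if such priors exist for some $\epsilon<1/4$ and some $\tau,c>0$, then one-way
functions exist.
\end{theorem}

The sample mean has risk $p/n$. Thus no efficient estimator improves on it by more than a
constant factor in sample size. Our second result weakens the assumption and widens the gap, for
estimators that fit the data about as well as the true model does.

\begin{definition}
A \emph{relaxed least-squares estimator} is an estimator $\hat X=\hat X(\bar Y)$ that always
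satisfies $\|\hat X-\bar Y\|^2\le\dist(\bar Y,\cut_m)^2+1$.
\end{definition}

A sufficiently accurate projection onto any closed superset of $\cut_m$ is of this type. The
superset need not be convex, and it may depend on $\bar Y$.

\begin{theorem}\label{thm:np}
Suppose that $\NP\not\subseteq\BPP$. For every $\epsilon>0$ there is $c>0$ such that, for every
polynomial-time relaxed least-squares estimator and infinitely many $m$, there is a signal
$X\in\bs_m(p^{1/2+\epsilon})$ at which the risk exceeds $1$ for all $n\le cp$.
\end{theorem}

As in \cite{CJ}, a family of closed convex sets is \emph{tractable} if it has a polynomial-time
separation oracle.

\begin{corollary}\label{cor:cone}
Suppose that $\NP\not\subseteq\BPP$. For every $\epsilon>0$ there is $c>0$ such that, for every
tractable family $\bc_m\supseteq\cut_m$ and infinitely many $m$, some $X\in\cut_m$ satisfies
\begin{equation*}
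\delta(\cut_m,X)\le p^{1/2+\epsilon}\qquad\text{and}\qquad\delta(\bc_m,X)\ge cp.
\end{equation*}
\end{corollary}

Finally, let $Q_{m,k}=\conv\{\xi\xi^\top:\xi\in\{0,1\}^m,\ \sum_i\xi_i=k\}$. Up to scaling, this
is the sparse PCA polytope of \cite{CJ}.

\begin{theorem}\label{thm:pca}
Let $m=m(k)$ be computable in time polynomial in $k$, with $2k\le m\le k^{O(1)}$. For all
$\epsilon,\tau>0$ there is $c>0$ such that the following hold.
\begin{enumerate}
\item[(a)] Suppose that one-way functions exist. Every polynomial-time estimator, for all large
$k$ and all $n\le ck^2$, has risk greater than $\tau$ at some $X\in Q_{m,k}$ with
$\delta(Q_{m,k},X)\le k^{3/2+\epsilon}$.
\item[(b)] Suppose that $\NP\not\subseteq\BPP$. For every tractable family
$\bc_k\supseteq Q_{m,k}$ and infinitely many $k$, some $X\in Q_{m,k}$ has
$\delta(Q_{m,k},X)\le k^{1+\epsilon}$ and $\delta(\bc_k,X)\ge ck^2$.
\end{enumerate}
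\end{theorem}

\section*{Circuits in the Cut Polytope}

This section and the next use no hardness assumption.

\subsection*{Representation of Circuits}

We call a variable with values in $\{\pm1\}$ a \emph{wire}. The first step replaces a circuit by
linear equations on wires, in such a way that the second moments of a random solution can be
computed without knowing any solution.

\begin{lemma}\label{lem:zk}
Let $\Gamma(\pi,\omega)$ be a Boolean circuit with public input $\pi$ and witness $\omega$.
In polynomial time one can construct an integer matrix $A$ of polynomial size, with polynomially
bounded entries, whose columns are indexed by a \emph{ground} wire $v_0=1$, the public wires $\pi$
and a set of \emph{private} wires $w$, and which has the following properties.
\begin{enumerate}
\item[(i)] If $A(1,\pi,w)=0$, then $\Gamma(\pi,\cdot)$ is satisfiable.
\item[(ii)] Each private wire is assigned at most one public wire, which it is said to
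\emph{read}. For private wires $i,j$ and every $\pi$ there are rational numbers
$\rho_i(\pi),\rho_{ij}(\pi)\in[-1,1]$, computable in polynomial time. The first depends only on the
wire read by $i$, and the second only on the wires read by $i$ and $j$.
\item[(iii)] If $\Gamma(\pi,\cdot)$ is satisfiable, there is a random $w$ with $A(1,\pi,w)=0$,
$\E w_i=\rho_i(\pi)$ and $\E w_iw_j=\rho_{ij}(\pi)$.
\end{enumerate}
\end{lemma}

The proof uses secret sharing and appears in the Supplementary Information.

\subsection*{Representation of Tables}

Fix an even integer $t\ge2$ and let $t_1\in\{t,2t\}$ and $t_2=2t$. Constants in $O(\cdot)$ and
$\asymp$ may depend on $t$. Given a large $m$, let $d$ be the largest power of two with
$4d^{2t}\le m$, and set
\begin{equation*}
M=d^{2t},\qquad L=M/d^{t_1}.
\end{equation*}
Then $4M\le m<4^{t+1}M$, and $L$ is either $\sqrt M$ or $1$.

Let $\mathbb H$ be the vector space over $\mathbb F_2$ with $d$ elements, with characters
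$\chi_\alpha(a)=(-1)^{\langle\alpha,a\rangle}$. An \emph{address} is a tuple
$u=(u_1,\dots,u_{t_1+t_2})$ of functions $u_j=\pm\chi_{\alpha_j}$ with $\alpha_j\ne0$. Its
\emph{index} is $\alpha(u)=(\alpha_j)_j$, and its \emph{sign} $\varsigma(u)$ is the product of the
$t_1+t_2$ signs. We store an address on $(t_1+t_2)d$ wires, one for each value $u_j(a)$.

\begin{definition}
A \emph{program} is a list of circuits $\Gamma_l(u,y_l,\omega)$, $l=1,\dots,L$. The public input of
$\Gamma_l$ consists of the address wires $u$ and one more wire $y_l$. Let $\Omega$ be a nonempty set
of addresses and let $y:\Omega\to\{\pm1\}^L$. The program \emph{computes the table} $(\Omega,y)$ if,
for each $l$, the circuit $\Gamma_l(u,y_l,\cdot)$ is satisfiable exactly when $u\in\Omega$ and
$y_l=y_l(u)$.
\end{definition}

Given any program, apply Lemma~\ref{lem:zk} to each circuit to obtain matrices $A_l$ with disjoint
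sets of private wires. The ground wire and the address wires are \emph{global}. The wire $y_l$ and
the private wires of $A_l$ are \emph{local to $l$}. Let $s$ be a common upper bound on the number
of global wires, the number of wires local to any $l$, and the sum of the absolute values of the
entries of any $A_l$. We assume that $s\le M/L$, and we set
\begin{equation*}
b=\lfloor M/(Ls)\rfloor\ge M/(2Ls).
\end{equation*}

We divide the $m$ coordinates into $2M$ \emph{gates} and $m-2M$ \emph{copies}. Each gate $i$ has a
linear form $\ell_i$ in the wires. The $M$ left gates and the $M$ right gates have the forms
\begin{equation*}
y_l+\sum_{j\le t_1}u_j(a_j)\qquad\text{and}\qquad v_0+\sum_{j>t_1}u_j(a_j),
\end{equation*}
respectively, with one gate for every choice of $l$ and of the $a_j\in\mathbb H$ that appear.
Each form is a sum of an odd number of wires, at most $2t+1$. Each wire $w$ has a block $B_w$ of
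copies. A local wire has $b$ copies and an address wire has $Lb$. The ground wire takes the
remaining coordinates, of which there are at least $Lb$.

An assignment $v$ to all the wires, with $v_0=1$, defines $z(v)\in\{\pm1\}^m$: a copy of $w$ has the
value $v_w$, and gate $i$ has the value $\sign\ell_i(v)$. Call $v$ \emph{valid} if $A_lv=0$ for all
$l$, and put
\begin{equation*}
\cZ=\{\pm z(v):v\text{ valid}\},\qquad\cF=\conv\{zz^\top:z\in\cZ\}\subseteq\cut_m.
\end{equation*}

Our signals are averages of the following matrices. Let $u$ be an address and $y\in\{\pm1\}^L$.
These determine the value of every gate and of every copy of a wire that is not private. To a copy
of a private wire $i$ of $A_l$ give the value $\rho_i(u,y_l)$. An entry of $V(u,y)\in\R^{m\times m}$
is defined as the product of the values of its row and its column, with one exception: for copies
of private wires $i,j$ of the same $A_l$, the entry is $\rho_{ij}(u,y_l)$. We say that a gate reads
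the wires in its form, that a copy of a private wire reads what that wire reads, and that any other
copy reads its own wire.

\begin{lemma}\label{lem:V}
For any program, any address $u$ and any $y\in\{\pm1\}^L$, the following hold.
\begin{enumerate}
\item[(i)] The matrix $V(u,y)$ is computable in polynomial time. Each entry lies in $[-1,1]$ and
depends only on the wires read by its row and its column.
\item[(ii)] If every $\Gamma_l(u,y_l,\cdot)$ is satisfiable, then $V(u,y)\in\cF$.
\item[(iii)] There are explicit orthonormal matrices $\Theta_{l,\alpha}$, one for each $l$ and each
index $\alpha$, and a constant $\gamma>0$ depending only on $t_1,t_2$, such that
\begin{equation*}
\langle V(u,y),\Theta_{l,\alpha}\rangle=\gamma ML^{-1/2}\,\varsigma(u)\,y_l\,
\ones[\alpha=\alpha(u)].
\end{equation*}
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof}: Part (i) follows from Lemma~\ref{lem:zk}(ii). For (ii), draw the private
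wires of the $L$ circuits independently as in Lemma~\ref{lem:zk}(iii). The resulting $v$ is valid,
and $V(u,y)=\E z(v)z(v)^\top$.

For (iii), let $r$ be even and $x\in\{\pm1\}^r$. The function $\sign(y_l+\sum_jx_j)$ is an odd
function of $x$ plus $y_l\ones[\sum_jx_j=0]$. The coefficient of $x_1\cdots x_r$ in its multilinear
expansion is therefore $\gamma_ry_l$, where $\gamma_r=(-1)^{r/2}2^{-r}\binom r{r/2}\ne0$. Let
$\phi_{l,\alpha}$ be the unit vector supported on the left gates that read $y_l$, with entries
$d^{-t_1/2}\prod_{j\le t_1}\chi_{\alpha_j}(a_j)$. Nontrivial characters sum to zero, so only the top
monomial contributes to the inner product of $\phi_{l,\alpha}$ with the gate values. That inner
product is
\begin{equation*}
\gamma_{t_1}d^{t_1/2}\,y_l\prod_{j\le t_1}\frac1d\sum_{a\in\mathbb H}u_j(a)\chi_{\alpha_j}(a).
\end{equation*}
Define $\psi_\alpha$ on the right gates in the same way, using $j>t_1$. The same formula holds for
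it, with $t_2$ in place of $t_1$ and $1$ in place of $y_l$. Take
$\Theta_{l,\alpha}=\sign(\gamma_{t_1}\gamma_{t_2})\,\phi_{l,\alpha}\psi_\alpha^\top$ and
$\gamma=|\gamma_{t_1}\gamma_{t_2}|$. $\square$

\section*{Estimation via Projection}

We now show that least squares performs well at every point of $\cF$. The argument has a
deterministic part and a probabilistic part.

\subsection*{A Sharp Face}

The next result says that $\cF$ is a face of $\cut_m$, exposed by a matrix whose norm is small
compared with the penalty it imposes on the other vertices. The norm is small because the wires
enter only through averages over many copies.

\begin{proposition}\label{prop:sharp}
Suppose that the program computes a table. There are a number $w_0$ and a matrix $W$ with
$\|W\|^2=O(Ls^6)$ such that $\Phi(z)=w_0-z^\top Wz$ vanishes on $\cZ$ and
\begin{equation*}
\Phi(z)\ge\min_{z^*\in\cZ}\|z-z^*\|_1\qquad\text{for all }z\in[-1,1]^m.
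\end{equation*}
\end{proposition}

\noindent\textbf{Proof}: Let $\beta_w=\ones_{B_w}/|B_w|$, and let $\bar z_w=\langle\beta_w,z\rangle$
be the average of the copies of $w$. Each component of an address takes both signs equally often.
Hence $\sum_i|\ell_i(v)|$ has the same value $\Sigma$ for all assignments $v$ whose address wires
hold an address. Set $\Lambda_1=(2t+2)m/(Lb)=O(s)$ and $\Lambda_2=1+2s+2s\Lambda_1=O(s^2)$, and
define
\begin{equation*}
\Phi(z)=\underbrace{\Sigma-\sum_{\text{gates }i}z_i\ell_i(\bar z)}_{\Phi_0}
+\underbrace{\Lambda_1b\sum_{l}\|A_l\bar z\|^2}_{\Phi_1}
+\underbrace{\Lambda_2\sum_w|B_w|(1-\bar z_w^2)}_{\Phi_2}.
\end{equation*}
This is a constant minus a quadratic form, and each of the three terms vanishes on $\cZ$.

Fix $z\in[-1,1]^m$. Both $\Phi$ and $\cZ$ are invariant under negation, so we may assume
$\bar z_0\ge0$. Let $v_w=\sign\bar z_w$, with ties broken toward $+1$, and let
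$\eta_w=1-|\bar z_w|=|\bar z_w-v_w|$. Let $f$ be the number of $l$ with $A_lv\ne0$. Write
$\|z-z(v)\|_1=e+e'$, where $e=\sum_w|B_w|\eta_w$ comes from the copies and $e'$ from the gates.

Since $1-\bar z_w^2\ge\eta_w$, we have $\Phi_2\ge\Lambda_2e$.

Let $\eta^{(l)}$ be the largest $\eta_w$ among the wires that are global or local to $l$. The block
sizes give $b\sum_l\eta^{(l)}\le e$. If $A_lv\ne0$, some entry of this integer vector has magnitude at
least $1$, and the same entry of $A_l\bar z$ has magnitude at least $1-s\eta^{(l)}$. Using
$x^2\ge2|x|-1$ we obtain
\begin{equation*}
\Phi_1\ge\Lambda_1(bf-2se)=(2t+2)mf/L-2s\Lambda_1e.
\end{equation*}

A global wire feeds at most $M$ gates and a local wire at most $M/L$. In either case wire $w$ feeds at
most $2s|B_w|$ gates, so $\sum_i|\ell_i(\bar z)-\ell_i(v)|\le2se$. Moreover $|\ell_i(v)|\ge1$ implies
$|\ell_i(v)|-z_i\ell_i(v)\ge|z_i-z(v)_i|$. Therefore
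\begin{equation*}
\Phi_0\ge\Big(\Sigma-\sum_i|\ell_i(v)|\Big)+e'-2se.
\end{equation*}
If $f<L$, then one of the systems holds, so the address wires of $v$ hold an element of $\Omega$ and
the bracket is zero. If $f=L$, the bracket is at least $-2(2t+1)M\ge-2tm$. In both cases it is at
least $-2tmf/L$. Adding the three bounds gives
\begin{equation*}
\Phi(z)\ge\|z-z(v)\|_1+2mf/L.
\end{equation*}

It remains to repair $v$. If $f<L$, the address lies in $\Omega$, so the local wires of each violated
system can be replaced by a solution. This changes at most $f(sb+M/L)\le mf/L$ coordinates of $z(v)$.
If $f=L$, we pass to any valid assignment, which changes at most $m=mf/L$ coordinates. Either way
$z(v)$ is within $\ell_1$ distance $2mf/L$ of $\cZ$, and the inequality follows.

To bound $\|W\|$, note that the $\beta_w$ are orthogonal and $\|\beta_w\|^2=1/|B_w|\le1/b$. The matrix
of $\Phi_0$ has $2M$ nonzero rows, each a sum of at most $2t+1$ of these vectors, so its squared norm
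is $O(M/b)=O(Ls)$. There are at most $2Ls$ wires, so the matrix of $\Phi_2$ has squared norm at most
$2Ls\Lambda_2^2=O(Ls^5)$. With $H=\sum_lA_l^\top A_l$, the matrix of $\Phi_1$ has squared norm
\begin{equation*}
\Lambda_1^2\sum_{w,w'}H_{ww'}^2\,\frac{b^2}{|B_w||B_{w'}|}.
\end{equation*}
The entries of $A_l^\top A_l$ have absolute values summing to at most $s^2$. Pairs of global wires
thus contribute at most $(Ls^2)^2/L^2=s^4$ to the sum. Any other pair receives a contribution from at
most one $A_l$, so these pairs contribute at most $Ls^4$. The total is $O(Ls^6)$. $\square$

\subsection*{Computation of the Gaussian Squared-Complexity}

\begin{proposition}\label{prop:cone}
Suppose that the program computes a table $(\Omega,y)$. Then every $X\in\cF$ satisfies
\begin{equation*}
\delta(\cut_m,X)=O\big(|\Omega|+mLs^6\log m\big).
\end{equation*}
\end{proposition}

\noindent\textbf{Proof}: Let $U$ be the span of the $\beta_w$, of dimension at most $2Ls$. Let $\cL$ be
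the span of the matrices $zz^\top$ with $z\in\cZ$, together with all $ax^\top$ and $xa^\top$ with
$a\in U$ and $x\in\R^m$. Each $z\in\cZ$ is the sum of a vector in $U$ and its restriction $z_\circ$ to
the gates. The address determines $z_\circ$ up to sign. Hence $z_\circ$ takes at most $2|\Omega|$
values, and $\dim\cL\le|\Omega|+4mLs$. Note that $X\in\cL$. Let $G'$ be the projection of $G$ onto
$\cL^\perp$.

Write an arbitrary $z\in\{\pm1\}^m$ as $z^*+\Delta$, where $z^*$ is a nearest point of $\cZ$ and
$\Delta\in\{0,\pm2\}^m$ has $j$ nonzero entries. Modulo $\cL$, the matrix $zz^\top-X$ equals
\begin{equation*}
Z=z^*_\circ\Delta^\top+\Delta(z^*_\circ)^\top+\Delta\Delta^\top.
\end{equation*}
For each $j\ge1$ there are at most $2|\Omega|(2m)^j$ such matrices, and each has norm at most
$4\sqrt{jm}+4j\le8\sqrt{jm}$. Let $\lambda\ge0$ be the least number for which
$\langle G',Z\rangle\le\lambda j$ holds for all of them. A union bound gives
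\begin{equation}
\mathbb P(\lambda>x)\le\sum_{j\ge1}\big(4m|\Omega|\,e^{-x^2/(128m)}\big)^j. \label{eq:union}
\end{equation}
Since $|\Omega|\le(2d)^{4t}=O(m^2)$, it follows that $\E\lambda^2=O(m\log m)$. By
Proposition~\ref{prop:sharp},
\begin{equation*}
\langle G'+\lambda W,\ zz^\top-X\rangle=\langle G',Z\rangle-\lambda\Phi(z)\le\lambda j-2\lambda j\le0
\end{equation*}
for every $z$. So $G'+\lambda W$ lies in the normal cone at $X$, and \eqref{eq:delta} gives
$\delta(\cut_m,X)\le2\dim\cL+2\|W\|^2\,\E\lambda^2$. $\square$

The table has $|\Omega|L$ bits, and Lemma~\ref{lem:V} places them along orthogonal directions. Least
squares pays only for one weight per address, plus an overhead of about $mL$ when $s$ is small.

\section*{Time-Data Lower Bounds}

\subsection*{Preliminaries}

We use the following standard facts. If one-way functions exist, there is a pseudorandom generator
$\mathsf{Gen}:\{0,1\}^d\to\{0,1\}^{3d}$ \cite{HILL}. There is also a family of pseudorandom functions
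$F_\kappa:\{0,1\}^d\to\{\pm1\}$ with keys $\kappa\in\{0,1\}^d$ \cite{GGM}. Both are computable in
polynomial time, and no randomized polynomial-time test distinguishes them from a random string and a
random function, respectively, with non-negligible advantage.

Naor's commitment \cite{Naor} to a key $\kappa$ is the string
\begin{equation*}
C=\big(h,\ \mathsf{Gen}(r_1)\oplus\kappa_1h,\ \dots,\ \mathsf{Gen}(r_d)\oplus\kappa_dh\big),
\end{equation*}
where $h\in\{0,1\}^{3d}$ and the seeds $r_i$ are uniform. It is indistinguishable from a uniform string,
even given $\kappa$. It determines $\kappa$ unless $h$ is the sum of two outputs of $\mathsf{Gen}$, which
has probability at most $2^{-d}$.

In each application below the circuits have size $d^{O(1)}$, with an exponent independent of $t$ once
$d\ge t$. We can therefore take $s=d^{c_0}$ with $c_0$ independent of $t$. Given $\epsilon$, we choose an
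even $t\ge\max\{c_0,3c_0/\epsilon\}$. Then $s\le M/L$ and $s^6\le m^\epsilon$, and
Proposition~\ref{prop:cone} becomes
\begin{equation}
\delta(\cut_m,X)=O\big(|\Omega|+m^{1+\epsilon}L\log m\big). \label{eq:master}
\end{equation}

\subsection*{Example 1: Arbitrary Estimators}

We prove Theorem~\ref{thm:owf}. For the forward direction we may assume that $\tau$ is an integer, and
constants may depend on it.

\paragraph{The prior}
Take $t_1=t$, so that $L=\sqrt M$. Let $\Omega$ be the set of addresses whose signs are all positive, so
that $|\Omega|=(d-1)^{3t}\asymp M^{3/2}$. Draw a key $\kappa$ and a commitment $C$ to it. Define a table by
\begin{equation*}
y_l(u)=F_\kappa(\alpha(u),l),
\end{equation*}
where the argument is padded to $d$ bits. The circuit $\Gamma_l$ has $C$ built in. Its witness is a key
$\kappa'$ together with seeds. It checks that these produce $C$, that $u\in\Omega$, and that
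$y_l=F_{\kappa'}(\alpha(u),l)$. The program depends only on $C$. When $C$ determines $\kappa$, the program
computes the table $(\Omega,y)$.

Fix $u_0\in\Omega$. There are $K=(|\Omega|-1)L\asymp p$ table bits at the other addresses. Choose $q$ to be
an integer power of two such that $\theta=q\gamma ML^{-1/2}$ satisfies $5\tau\le\theta^2K<20\tau$. Then
$q|\Omega|=O(M^{-1/4})$, so for large $m$ the signal
\begin{equation*}
X(C,y)=\big(1-q(|\Omega|-1)\big)V(u_0,y(u_0))+q\sum_{u\in\Omega\setminus\{u_0\}}V(u,y(u))
\end{equation*}
is a convex combination. Let $\mu_m$ be its law. By Lemma~\ref{lem:V}, the signal can be sampled in
polynomial time and lies in $\cF$. With probability at least $1-2^{-d}$, the bound \eqref{eq:master}
applies and is at most $m^{3/2+2\epsilon}=p^{3/4+\epsilon}$. This proves (a).

\paragraph{The lower bound}
The formula for $X(C,y)$ makes sense for an arbitrary string $C$ and an arbitrary table $y$, and it can be
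evaluated in polynomial time without a key. In all cases Lemma~\ref{lem:V}(iii) gives
\begin{equation*}
\langle X(C,y),\Theta_{l,\alpha(u)}\rangle=\theta\,y_l(u)\qquad(u\ne u_0).
\end{equation*}
Given an estimate $\hat X$, guess $y_l(u)$ by the sign of $\langle\hat X,\Theta_{l,\alpha(u)}\rangle$. Let
$\mathrm{err}\in[0,1]$ be the fraction of the $K$ guesses that are wrong. By orthonormality,
\begin{equation}
\|\hat X-X(C,y)\|^2\ge\theta^2K\cdot\mathrm{err}\ge5\tau\cdot\mathrm{err}. \label{eq:err}
\end{equation}

Suppose first that $C$ and $y$ are independent and uniform. At most $sb+M/L\le2M/L$ coordinates read the
wire $y_l$. Flipping one bit $y_l(u)$ with $u\ne u_0$ therefore changes at most $4mM/L$ entries of $X(C,y)$,
each by at most $2q$. The squared norm of the change is at most $16q^2mM/L=O(\theta^2)=O(1/p)$. Choose a
rational $c>0$ so that this is at most $1/n$ whenever $n\le cp$. Even given $C$ and all the other bits,
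guessing $y_l(u)$ means choosing between two standard Gaussian laws whose means are at distance at most $1$.
Every guess is thus wrong with probability at least $\mathbb P(\mathcal N(0,1)>1/2)$, and so
$\E[\mathrm{err}]>0.3$.

The pair $(C,y)$ used in $\mu_m$ is indistinguishable from a uniform pair: first replace $C$ by a uniform
string, and then replace $F_\kappa$ by a random function. Suppose that a polynomial-time estimator has
$\E[\mathrm{err}]<0.27$ under $\mu_m$ for infinitely many $(m,n)$ with $n\le cp$. Each $d$ corresponds to
polynomially many pairs $(m,n)$. By simulation a test can find one with $\E[\mathrm{err}]<0.28$, with high
probability, whenever one below $0.27$ exists. On input $(C,y)$ it then computes $X(C,y)$, generates data,
runs the estimator, and accepts with probability $\mathrm{err}$. Its advantage is at least $0.02-o(1)$ for
infinitely many $d$, which is a contradiction.

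Hence $\E[\mathrm{err}]\ge0.27$ for all large $m$ and all $n\le cp$. Conditioning on any event of probability
$1-o(1)$ leaves this expectation at least $1/4$. By \eqref{eq:err}, this proves (b).

\paragraph{The converse}
Suppose that one-way functions do not exist. Impagliazzo and Luby \cite{IL} showed that for every
polynomial-time function $f$ and polynomial $P$, there is then a randomized polynomial-time algorithm
$\mathcal A$ such that $(\mathcal A(f(x)),f(x))$ and $(x,f(x))$ are within total variation distance $1/P(|x|)$,
for uniform $x$ of infinitely many lengths.

Given priors satisfying (a) and (b) with $\epsilon<1/4$, we may take $c$ rational and set $n=\lfloor cp\rfloor$.
Let $f$ use its input as coins to sample $X\sim\mu_m$ and $\bar Y$, for the largest $m$ that the length allows,
and output $\bar Y$ rounded to $p$ binary places. Projecting this output onto $\cut_m$ has average risk $o(1)$, by
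(a), by \eqref{eq:risk}, and because projection is nonexpansive and losses are at most $4p$. The Bayes risk is
therefore $o(1)$. An independent draw from the posterior has exactly twice the Bayes risk. The signal sampled from
the coins returned by $\mathcal A$ is such a draw, up to total variation error $p^{-2}$, for infinitely many
lengths. For each $m$ we select the best of its polynomially many lengths by simulation. The result is a
polynomial-time estimator with average risk $o(1)$ along an infinite sequence of $m$, contradicting (b). $\square$

\medskip
In the notation of \cite{CJ}, where $\td(T,n,1)$ contains the problems solvable to risk $1$ in time $T$ from $n$
samples, the conclusion is as follows. If one-way functions exist, denoising over $\bs_m(p^{3/4+\epsilon})$ belongs
to $\td(2^{O(\sqrt p)},O(p^{3/4+\epsilon}),1)$ and to $\td(O(p^2),p,1)$, but not to $\td(\mathrm{poly}(p),cp,1)$.

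\subsection*{Example 2: Relaxations of the Cut Polytope}

We prove Theorem~\ref{thm:np}. Take $t_1=2t$, so that $L=1$. Given a long Boolean formula $\varphi$, let $d$ be the
least power of two that is at least its length, and let $m=4d^{2t}$. Call an address \emph{diagonal} if
$\alpha_j=\alpha_{2t+j}$ for all $j\le2t$. There are $2^{4t}(d-1)^{2t}=O(m)$ diagonal addresses. The single circuit
$\Gamma_1$ accepts if $u$ is an address, $y_1=1$, and either $u$ is diagonal or the witness satisfies $\varphi$.
Write $V(u)=V(u,1)$, and let $X$ be the average of $V(u)$ over the diagonal addresses. This matrix is computable in
polynomial time and always lies in $\cut_m$.

\paragraph{Unsatisfiable formulas}
The program computes a table on the diagonal addresses. By \eqref{eq:master}, $X\in\bs_m(p^{1/2+\epsilon})$.

\paragraph{Satisfiable formulas}
Now $V(u)\in\cut_m$ for every address. We claim that $X$ is also the average of $V(u)$ over \emph{all} addresses.
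For a uniform address, and also for a uniform diagonal address, the $2t$ pairs $(u_j,u_{2t+j})$ are independent.
Two wires from the same member of a pair have the same joint law in both cases. Two wires from different members
are independent uniform signs in both cases. Each coordinate reads at most one wire from each pair, so each entry of
$V(u)$ depends on at most two. This proves the claim.

We use the additional addresses to fit the noise. Write $\bar Y=X+G/\sqrt n$. There are $K=(d-1)^{4t}\asymp p$
indices. Let $V_{\alpha,\varsigma}$ be the average of $V(u)$ over the addresses with index $\alpha$ and sign
$\varsigma$. The expected maximum $g_r$ of $r$ independent absolute standard Gaussians tends to infinity, so we can fix
a constant $r$ with $\gamma Mg_r\ge3m$. Partition the indices into groups of size between $r$ and $2r$. In each group
$I$, let $\alpha_I$ maximize $|\langle G,\Theta_{1,\alpha}\rangle|$ and let $\varsigma_I$ be the sign of that inner
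product. Put
\begin{equation*}
X'=\sum_I\frac{|I|}{K}\,V_{\alpha_I,\varsigma_I}\in\cut_m.
\end{equation*}
The pairs $(\alpha_I,\varsigma_I)$ are independent and uniform on $I\times\{\pm1\}$. Hence $\E X'=X$ and
$\E\|X'-X\|^2\le2rp/K=O(1)$. The part of $G$ orthogonal to all the $\Theta_{1,\alpha}$ is independent of $X'$, so
Lemma~\ref{lem:V}(iii) gives $\E\langle G,X'-X\rangle\ge\gamma Mg_r\ge3m$.

A relaxed least-squares estimator satisfies $\|\hat X-\bar Y\|^2\le\|X'-\bar Y\|^2+1$. Expanding both sides yields
\begin{equation*}
\langle G,\hat X-X\rangle\ge\langle G,X'-X\rangle-\tfrac{\sqrt n}{2}\big(\|X'-X\|^2+1\big).
\end{equation*}
Taking expectations and applying the Cauchy--Schwarz inequality,
\begin{equation*}
m\,\big(\E\|\hat X-X\|^2\big)^{1/2}\ge3m-O(\sqrt n).
\end{equation*}
So there is a rational $c>0$, depending only on $t$, such that the risk at $X$ is at least $4$ for all $n\le cp$.

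\paragraph{The reduction}
For any $\varphi$ we have $X\in\cut_m$, and hence $\|\hat X-X\|\le2\|G\|+1$. We can therefore estimate the risk at $X$
to within $1/2$, for all $n\le cp$, by simulation in polynomial time. Declare $\varphi$ satisfiable if all the
estimates exceed $2$. With high probability this is correct for every long satisfiable formula, and for every
unsatisfiable formula whose signal has risk at most $1$ for some $n\le cp$. Unless $\NP\subseteq\BPP$, there must
be infinitely many unsatisfiable formulas whose signals have risk greater than $1$ for all $n\le cp$. $\square$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:cone}}: Let $\bc'$ consist of the symmetric matrices in $\bc_m$ with
unit diagonal and entries in $[-1,1]$. This set is tractable and bounded, and it contains $\cut_m$. In particular it
contains $I\pm(\be_i\be_j^\top+\be_j\be_i^\top)$ for all $i\ne j$, and hence a ball of radius $1/m$ about $I$ in its
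affine hull. The ellipsoid method \cite{GLS} computes $\Pi_{\bc'}$ with exponentially small error in polynomial time.
This is a relaxed least-squares estimator. For the signal of Theorem~\ref{thm:np} and $n=\lfloor cp\rfloor$, the bound
\eqref{eq:risk} gives $\delta(\bc_m,X)\ge\delta(\bc',X)\ge(1-o(1))n$. $\square$

\subsection*{Example 3: Sparse PCA}

We prove Theorem~\ref{thm:pca} by placing $\cut_k$ inside $Q_{m,k}$. Let $E=\{1,\dots,2k\}$, and let
$J:\R^k\to\R^m$ be the map $Jz=(z,-z,0)$. Define
\begin{equation*}
\xi(z)=\tfrac12(\ones_E+Jz),\qquad\iota(X)=\tfrac14\big(\ones_E\ones_E^\top+JXJ^\top\big).
\end{equation*}
For a sign vector $z$, the vector $\xi(z)$ is the indicator of a $k$-set, and $\iota(zz^\top)$ is the average of the two
vertices given by $\xi(z)$ and $\xi(-z)$. Thus $\iota$ is an affine map that sends $\cut_k$ into $Q_{m,k}$ and halves all
distances. The bound on the tangent cone survives this embedding.

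\begin{proposition}\label{prop:pca}
Carry out the construction in $\cut_k$, for a program that computes a table $(\Omega,y)$. Then every $X\in\cF$ satisfies
$\delta(Q_{m,k},\iota(X))=O(|\Omega|+kLs^6\log m)$.
\end{proposition}

The proof is in the Supplementary Information. Run Examples 1 and 2 in $\cut_k$ with $\epsilon/2$ in place of $\epsilon$.
By Proposition~\ref{prop:pca}, the image of the signal has complexity at most $k^{3/2+\epsilon}$ in Example 1 whenever $C$
determines $\kappa$. It has complexity at most $k^{1+\epsilon}$ in Example 2 whenever $\varphi$ is unsatisfiable.

For part (a), note that $\iota(Y_i)$ equals $\iota(X)$ plus Gaussian noise of variance $1/4$ on a known subspace. Adding
independent noise turns it into a sample of \eqref{eq:model} with signal $\iota(X)$. Given an estimate of $\iota(X)$, we
project it onto the image of $\iota$ and apply $\iota^{-1}$. This multiplies the squared error by at most $4$. Part (a) now
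follows from Example 1 with $4\tau$ in place of $\tau$, conditioned on the event that $C$ determines $\kappa$.

For part (b), the sets $\iota^{-1}(\bc_k)$ form a tractable family containing $\cut_k$. The linear part of $\iota$ is a
multiple of an isometry and maps the tangent cone of $\iota^{-1}(\bc_k)$ at $X$ into that of $\bc_k$ at $\iota(X)$. Hence
$\delta(\bc_k,\iota(X))\ge\delta(\iota^{-1}(\bc_k),X)$. By the proof of Corollary~\ref{cor:cone}, this is at least $ck^2$
for the signals of infinitely many unsatisfiable formulas. $\square$

\subsection*{Some Observations}

The exponents in Theorem~\ref{thm:np} and Corollary~\ref{cor:cone} are optimal. On one side, $\delta(\bc,X)\le p$ for every
$\bc$, and the sample mean is itself a relaxed least-squares estimator. On the other side, $\delta(\cut_m,X)\ge m/4$ for every
$X$. Indeed, the tangent cone at $X$ contains the tangent cone at any vertex $zz^\top$ that appears in a decomposition of $X$.
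Flipping one coordinate of $z$ gives unit directions $D_1,\dots,D_m$ in that cone. Their pairwise inner products are $1/(m-1)$,
so their Gram matrix has norm $2$. With $x_i=\max\{\langle G,D_i\rangle,0\}$, the direction $\sum_ix_iD_i$ shows that
$\delta\ge\E\|x\|^2/2=m/4$.

Corollary~\ref{cor:cone} also bears on the closing suggestion of \cite{CJ}, that approximating a convex set may be easier for
inference than for optimization. At the vertices of the cut polytope, a tractable relaxation does need only $O(\sqrt p)$ samples.
If the comparison is made at all points of the polytope, the order is reversed. The semidefinite relaxation approximates maximum
cut within a constant factor \cite{GW}, yet every tractable relaxation loses a factor $p^{1/2-\epsilon}$ in sample complexity
somewhere, unless $\NP\subseteq\BPP$. Dropping the constraint altogether loses at most $4\sqrt p$.

At the sparsity $k=p^{1/4}$ studied in \cite{CJ}, Theorem~\ref{thm:pca}(b) separates $p^{1/4+\epsilon}$ from $\sqrt p$. These are
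the exponents found there for the convex hull and for the nuclear norm ball, at a single spike.

\section*{Conclusions}

We have shown that least squares over the cut polytope has a polynomial advantage over all efficient estimators, on an efficiently
samplable prior, exactly when one-way functions exist. Its advantage over efficient relaxations is as large as it could be, and this
follows from worst-case hardness alone. We mention two questions that our method leaves open.

\paragraph{The exponent for arbitrary estimators}
We do not know whether $3/4$ can be replaced by $1/2$ in Theorem~\ref{thm:owf}. Our construction stores $|\Omega|L$ pseudorandom bits
at a cost of about $|\Omega|+mL$ samples, and $p^{3/4}$ is the smallest such cost for $p$ bits.

\paragraph{Signals of small rank}
Our signals need many vertices, both to hold the table and to hide the witness. A gap for a single sparse spike under a generic
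assumption would require a different idea.

\newpage
\section*{Supplementary Information}

\subsection*{Proof of Lemma~\ref{lem:zk}}

We work with bits in $\{0,1\}$ and convert to signs at the end of the construction.

\paragraph{The equations}
Write $\Gamma$ with NAND gates. Introduce a hidden variable for every input bit, public or not, and for every gate.
Acceptance is expressed by equations over $\mathbb F_2$ of three kinds: a hidden variable equals a public bit;
$x_3=1+x_1x_2$ for a gate; and the output equals $1$. Replace each hidden variable by the sum of five new variables, its
\emph{shares}, and expand. After padding with zeros, each equation has the form
\begin{equation*}
\nu_1+\dots+\nu_{31}=0,
\end{equation*}
where each term $\nu_i$ is a constant, a public bit, a share, or a product of two shares.

For each equation introduce a $31\times3$ array of new variables $x_{ij}$, and replace the equation by the following
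constraints over $\mathbb F_2$:
\begin{equation*}
x_{i1}+x_{i2}+x_{i3}=\nu_i\quad\text{for each row }i,\qquad\sum_ix_{ij}=0\quad\text{for each column }j.
\end{equation*}
The sum of these constraints is the original equation. Conversely, if the equation holds, then putting $\nu$ in the first
column and zeros elsewhere satisfies them.

Each constraint involves at most $31$ variables. For each of its satisfying assignments $a$, introduce an indicator variable
$\zeta_a\in\{0,1\}$. Impose, over the integers, $\sum_a\zeta_a=1$ and $x=\sum_{a:\,a_x=1}\zeta_a$ for each variable $x$ of the
constraint. These equations are solvable exactly when the constraint holds, and they then determine the indicators. The private
variables are the shares, the array entries and the indicators. Substitute $(v_0+v_x)/2$ for each variable $x$ and $v_0$ for the
constant $1$, and multiply by $2$. This gives the matrix $A$, and (i) is immediate.

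\paragraph{The random solution}
Given a witness, choose the shares of each hidden variable uniformly subject to their sum. Then choose each array uniformly among
the solutions of its constraints, and set the indicators accordingly. All these choices are made independently.

Call the variables of one row constraint, or of one column constraint, or a single share, a \emph{view}. Every private variable is a
function of one view, which we fix. A view contains at most two shares and at most one public bit. That public bit, if there is one, is
the bit that the variable reads.

Fix two views, and condition on all the shares. We claim that the law of the array entries in the views depends only on the terms $\nu_i$
of the viewed rows. Different arrays are conditionally independent, so consider one array. Let $\nu,\nu'\in\mathbb F_2^{31}$ have even weight
and agree on the viewed rows. At least one of the three columns is not a viewed column. Adding $\nu+\nu'$ to that column is a bijection from
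the solutions for $\nu$ to the solutions for $\nu'$, and it changes no viewed entry. This proves the claim.

The two views contain at most four shares in all, and any four shares are independent and uniform, whatever the witness. The joint law of the
views is therefore produced by the following experiment. Draw their shares uniformly, and evaluate the terms of the viewed rows. For each
equation involved, extend these values to a vector of even weight, and draw the array uniformly among the solutions. The experiment has bounded
size, uses only the public bits in the two views, and is defined for every $\pi$. Let $\rho_i(\pi)$ and $\rho_{ij}(\pi)$ be the moments of the
corresponding wires in this experiment. They can be computed by enumeration, and they satisfy (ii) and (iii). $\square$

\subsection*{Proof of Proposition~\ref{prop:pca}}

We follow the proof of Proposition~\ref{prop:cone}, with one more multiplier for the coordinates outside $E$. The objects $U$, $\cZ$, $W$ and
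$\Phi$ now refer to $\R^k$. Let $U'=JU+\R\ones_E$. For $z\in\cZ$ there is an orthogonal decomposition $\xi(z)=\xi_U+\xi_\circ$ with $\xi_U\in U'$
and $\xi_\circ=Jz_\circ/2$. Both parts have norm at most $\sqrt k$, and $\xi_\circ$ takes at most $2|\Omega|$ values.

Let $\cL$ be the span of the matrices $\xi(z)\xi(z)^\top$ with $z\in\cZ$, together with all $ax^\top$ and $xa^\top$ with $a\in U'$ and $x$ supported
on $E$. Then $\dim\cL=O(|\Omega|+kLs)$. The matrix $\iota(X)$ is a convex combination of the $\xi(z)\xi(z)^\top$, so it lies in $\cL$. Let $G'$ be the
projection of $G$ onto $\cL^\perp$. It agrees with $G$ outside $E\times E$.

Let $\xi\xi^\top$ be any vertex of $Q_{m,k}$. Then $J^\top\xi\in\{-1,0,1\}^k$. Let $z^*\in\cZ$ be nearest to $J^\top\xi$ in the $\ell_1$ norm. Suppose
that $\Delta=\xi-\xi(z^*)$ has $j$ nonzero entries, of which $j'$ lie outside $E$. Both vectors have weight $k$, so $j/2$ elements of the support of
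$\xi(z^*)$ are missing from the support of $\xi$. Each of these gives a different coordinate in which $J^\top\xi$ and $z^*$ differ by at least $1$. Since
$J^\top\xi(z)=z$ for $z\in\cZ$, Proposition~\ref{prop:sharp} yields
\begin{equation}
\langle JWJ^\top,\ \iota(X)-\xi\xi^\top\rangle=\Phi(J^\top\xi)\ge j/2. \label{eq:slack1}
\end{equation}
We also have
\begin{equation}
\langle\ones_E\ones_E^\top/k,\ \iota(X)-\xi\xi^\top\rangle=k-(k-j')^2/k\ge j'. \label{eq:slack2}
\end{equation}

Write $\xi(z^*)=\xi_U+\xi_\circ$. Modulo $\cL$, the matrix $\xi\xi^\top-\iota(X)$ equals $Z+Z'$, where
\begin{equation*}
Z=\xi_\circ\Delta^\top+\Delta\xi_\circ^\top+\Delta\Delta^\top,\qquad
Z'=\sum_{i\notin E:\ \xi_i=1}\big(\xi_U\be_i^\top+\be_i\xi_U^\top\big).
\end{equation*}
For each $j\ge1$ there are at most $2|\Omega|(2m)^j$ matrices $Z$, each of norm at most $2\sqrt{jk}+j\le4\sqrt{jk}$. As in \eqref{eq:union}, there is a random
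$\lambda\ge0$ with $\E\lambda^2=O(k\log m)$ such that $\langle G',Z\rangle\le\lambda j$ for all of them. Next, $\langle G',Z'\rangle\le\lambda'j'$, where
\begin{equation*}
\lambda'=\sqrt k\,\max_{1\le i\le m}\big(\|\Pi_{U'}G\be_i\|+\|\Pi_{U'}G^\top\be_i\|\big).
\end{equation*}
Each norm here is that of a standard Gaussian vector in dimension $\dim U'=O(Ls)$, so Gaussian concentration gives $\E\lambda'^2=O(k(Ls+\log m))$.

By \eqref{eq:slack1} and \eqref{eq:slack2}, the matrix $G'+2\lambda JWJ^\top+\lambda'\ones_E\ones_E^\top/k$ lies in the normal cone of $Q_{m,k}$ at $\iota(X)$.
Finally $\|JWJ^\top\|=2\|W\|$ and $\|\ones_E\ones_E^\top/k\|=2$, so \eqref{eq:delta} gives
\begin{equation*}
\delta(Q_{m,k},\iota(X))=O\big(\dim\cL+\|W\|^2\,\E\lambda^2+\E\lambda'^2\big)=O\big(|\Omega|+kLs^6\log m\big).\qquad\square
\end{equation*}

\end{document}
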